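\documentclass[a4paper,11pt,leqno]{article}
\usepackage{times,amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{titlesec}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}
\titleformat{\subsection}[runin]{\normalfont\bfseries}{\thesubsection.}{.5em}{}[.]
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\renewcommand{\P}{\mathbb P}
\newcommand{\E}{\mathbb E}
\newcommand{\cE}{\mathcal E}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cG}{\mathcal G}
\newcommand{\ba}{\bar a}
\newcommand{\be}{\mathbf e}
\newcommand{\capa}{\operatorname{cap}}
\newcommand{\Capa}{\operatorname{Cap}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\sgn}{\operatorname{sgn}}
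\newcommand{\osc}{\operatorname{osc}}
\newcommand{\idea}[1]{\smallskip\noindent\textbf{#1}}

\title{\normalsize\textbf{SECOND-ORDER SCALING LAW FOR THE TWO-DIMENSIONAL\\ GAUSSIAN FREE FIELD}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\varphi$ be the Gaussian free field on $\Z^2$ with killing rate $N^{-2}$ and variance $g_N$. Let $\theta_N(a)$ be the probability that the cluster of the origin above the level $\ba=\sqrt{g_N}\,a$ is finite and leaves the ball of radius $N$. Rodriguez and Zhang identified the exponent $\vartheta$ governing its decay. We find the order of the next term: $\theta_N(a)=g_N^{-1/2}\exp\{-\vartheta\ba^2-\Theta(|\ba|)\}$, uniformly in $C\le|\ba|\le c\sqrt N$ and on both sides of the transition. Hence the factor $(N/\xi)^{o(1)}$ in their scaling law is $\exp\{O(\sqrt{\log(N/\xi)})\}$, this rate is optimal, and the law does not hold up to constants. We also remove all restrictions on $a$ from the first-order law. The proof compares the probability of each level line with its probability under a tilt that is odd across the line.
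\end{abstract}

{\setcounter{tocdepth}{1}\tableofcontents}

\section{Introduction}

Close to a continuous phase transition, one expects the probability of a connection to distance $N$ to split into a critical cost and a function of $N/\xi$, where $\xi$ is the correlation length. For level sets of the planar Gaussian free field (GFF), Rodriguez and Zhang \cite{RZ} proved that this function is approximately a power,
\begin{equation}\label{eq:law}
\theta_N(a)\approx(\log N)^{-1/2}(N/\xi)^{-\vartheta}.
\end{equation}
The symbol $\approx$ hides a factor $(N/\xi)^{o(1)}$, for which no rate is given.

This article determines the size of the hidden factor. It is $\exp\{O(\sqrt{\log(N/\xi)})\}$, and the square root cannot be improved. Thus \eqref{eq:law} fails up to constants, and even up to powers of $\log(N/\xi)$.

\subsection{Model and main result}
For $N\ge1$ let
\[
Af(x)=(1+N^{-2})f(x)-\tfrac14\sum_{y\sim x}f(y),\qquad x\in\Z^2,
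\]
and let $\varphi$ be, under $\P$, the centred Gaussian field with covariance $A^{-1}$. Its variance is $g_N=\frac2\pi\log N+O(1)$, and we put $\ba=\sqrt{g_N}\,a$. We write $B(z,r)$ for the set of lattice points within Euclidean distance $r$ of $z\in\R^2$, $B_r=B(0,r)$, and $\partial$ for the outer vertex boundary. Paths and clusters are nearest-neighbour. As in \cite{RZ}, let
\[
\theta_R(a)=\P\big(\text{the cluster of $0$ in $\{\varphi\ge\ba\}$ is finite and meets $\partial B_R$}\big).
\]
Let $a_*$ be the critical value of $a$ for percolation, and set
\[
\xi=N e^{-|\ba-\ba_*|^2},\qquad
\vartheta=\Big(\inf_\mu\frac4\pi\iint K_0(2|x-y|)\,\mu(dx)\mu(dy)\Big)^{-1}.
\]
Here $K_0$ is the modified Bessel function and $\mu$ ranges over probability measures on $[0,1]$. Theorem~1.1 of \cite{RZ} states that, for $|a-a_*|$ below a fixed constant,
\begin{equation}\label{eq:RZ}
\frac{\log(\theta_N(a)/\theta_\xi(a_*))}{\log(N/\xi)}\longrightarrow-\vartheta\qquad\text{as }N/\xi\to\infty.
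\end{equation}
An extension to bounded $|a-a_*|$ is indicated in \cite[(4.3)]{RZ}.

\idea{Main result.}
\begin{theorem}\label{T:main}
There are $c,C\in(0,\infty)$ such that, for all $N\ge1$ and all $a\in\R$,
\begin{equation}\label{eq:main}
-C|\ba|-C\Big(1+\frac{\ba^2}{\sqrt N}\Big)\le\log\big(\sqrt{g_N}\,\theta_N(a)\big)+\vartheta\ba^2\le-c|\ba|+C\Big(1+\frac{\ba^2}{\sqrt N}\Big).
\end{equation}
In particular, after changing the constants, for $|\ba|\le c\sqrt N$,
\begin{equation}\label{eq:main2}
\frac{c}{\sqrt{g_N}}\,e^{-\vartheta\ba^2-C|\ba|}\le\theta_N(a)\le\frac{C}{\sqrt{g_N}}\,e^{-\vartheta\ba^2-c|\ba|}.
\end{equation}
\end{theorem}

The two halves of \eqref{eq:main} are Theorems~\ref{T:upper} and~\ref{T:lower}. In the variables of \eqref{eq:RZ} the result reads as follows.

\begin{corollary}\label{C:main}
Define $\mathcal R$ by $\theta_N(a)=\theta_{\xi\vee1}(a_*)(N/\xi)^{-\vartheta}e^{\mathcal R}$. For all $a$ and $N$ with $N/\xi\ge2$,
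\[
|\mathcal R|\le C\sqrt{\log(N/\xi)}+CN^{-1/2}\log(N/\xi).
\]
If $a<a_*$ and $C\le\log(N/\xi)\le cN$, then moreover $\mathcal R\le-c\sqrt{\log(N/\xi)}$.
\end{corollary}

\begin{proof}
Put $t=|\ba-\ba_*|=\sqrt{\log(N/\xi)}$. We use two facts from \cite[Proposition~3.1 and (3.5)]{RZ}: $-C\le\ba_*\le0$, and $\theta_{\xi}(a_*)\le C(1+t)g_N^{-1/2}$ when $t\le c\sqrt{g_N}$. For larger $t$ the last bound holds trivially for $\theta_{\xi\vee1}(a_*)$. Also $\theta_{\xi\vee1}(a_*)\ge\theta_N(a_*)\ge cg_N^{-1/2}$ by \eqref{eq:main}. Both claims now follow from \eqref{eq:main}, since $\ba^2=t^2+O(1+t)$, and $|\ba|\ge t$ when $a<a_*$.
\end{proof}

\idea{Discussion.}
For fixed $a\ne0$, \eqref{eq:main2} gives
\[
\theta_N(a)=N^{-2\vartheta a^2/\pi}\exp\big\{-\Theta(\sqrt{\log N})\big\},
\]
where \cite{RZ} has $N^{o(1)}$ in place of the last factor. The range $|\ba|\le c\sqrt N$ should be compared with $|\ba|\le C\sqrt{\log N}$ in \cite{RZ}. By Corollary~\ref{C:main}, the limit \eqref{eq:RZ}, with $\xi\vee1$ in the critical cost, holds whenever $N\to\infty$ and $N/\xi\to\infty$, however fast $|a|$ grows. The linear term has the same sign at both ends, so no change of the reference level $a_*$ can remove it.

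We do not identify the coefficient of $|\ba|$, nor prove that it has a limit. For $a>0$, the proof suggests that it is $-2\vartheta$ times the mean excess of the field over $\ba$ along the upper side of a level line. On the triangular lattice this excess converges, by the height gap theorem of Schramm and Sheffield \cite{SS}. We know of no such theorem for nearest-neighbour clusters on $\Z^2$. We also leave open the sign of $\mathcal R$ for $a>a_*$, which involves comparing the coefficient with $\ba_*$.

\subsection{Ideas of the proof}
Write $h=\ba$. The capacity of a segment of length $N$ is asymptotically $2\vartheta$.

\idea{Interfaces.}
A large finite cluster is surrounded by a long interface at level $h$. Given one interface, the field next to it stays at mean distance of order one from $h$. So raising the level from $0$ to $h$ multiplies the probability of the interface by $\exp\{-(\frac12h^2+O(|h|))\capa\}$, where $\capa$ is its capacity.

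\idea{Counting by orientation.}
To sum over interfaces, we need to know that at level $0$ the expected number crossing a slab is bounded uniformly in $N$. Successive crossings have opposite orientations, so their signed count is at most one in absolute value. Each crossing pushes a nearby average of the field in the direction given by its orientation. Together these facts bound the unsigned count.

\idea{An odd tilt.}
The comparison with level $0$ gives a linear term that may be positive. We compare instead with a tilted field whose mean changes sign across the interface. The energy of the tilt is paid for by the excess of the capacity over $2\vartheta$. In return, almost all the harmonic measure in the linear term moves to one side of the interface, which makes that term negative. Only $e^{o(|h|)}$ tilts are needed.

\idea{Lower bounds.}
We confine the cluster to a thin ellipse with foci $0$ and $(N,0)$. Its capacity exceeds $2\vartheta$ by $O(1/|h|)$, and $O(|h|)$ local events of constant probability produce both an arm and a blocking circuit inside it.

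\subsection{Related works and organisation}
The closest work is \cite{RZ}. For Dirichlet boundary conditions, Bi, Gao and Li \cite{BGL} bound the one-arm probability at level $h>0$ between constant multiples of $e^{-Ch^2}(\log N)^{-1/2}$ and $e^{-ch^2}(\log N)^{-1/2}$. Critical estimates on the cable system are in \cite{RZ2}. First-order capacity asymptotics for related connection and disconnection events are proved in \cite{GRS,CMN}.

Several ingredients have earlier sources. Lemma~\ref{L:rep} adapts the entropic repulsion bounds of \cite[Section~3]{SS}, which are also used in \cite{DWW,BGL}. Formula \eqref{eq:diff} is a lattice analogue of the differential formulas of \cite{DPR}, and Lemma~\ref{L:near} is a crude version of estimates in \cite{BGL,RZ}. Bounding capacity by projection is classical. The odd tilt was suggested by the reflection identities of Lupu and Werner \cite{LW} and by Lupu's twisted free field \cite{Lu2}.

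Section~\ref{S:facts} contains the potential theory. Section~\ref{S:signs} studies the field conditioned on signs. Section~\ref{S:upper} deduces the upper bound from two propositions, which are proved in Sections~\ref{S:count} and~\ref{S:odd}. Section~\ref{S:lower} proves the lower bound. From now on $h=\ba$. Constants $c,C\in(0,\infty)$ may change between occurrences and are absolute unless stated otherwise.

\section{Useful facts}\label{S:facts}

Let $X$ be the killed walk with generator $-A$, with law $P_x$ and entrance times $T_K$. Put
\[
\cE(f)=\langle Af,f\rangle=\tfrac14\sum_{\{x,y\}:x\sim y}(f(x)-f(y))^2+N^{-2}\sum_xf(x)^2,
\]
and $H_Kf(x)=E_x[f(X_{T_K});T_K<\infty]$. For finite $K$ and bounded $f,f'$, define
\begin{equation}\label{eq:EK}
\cE_K(f,f')=\cE(H_Kf,H_Kf')=\langle Af,H_Kf'\rangle .
\end{equation}
This form depends only on restrictions to $K$, and $\cE_K(f):=\cE_K(f,f)\le\cE(f)$. The density of $\varphi|_K$ is proportional to $e^{-\cE_K/2}$. The equilibrium potential and measure are $u_K=H_K1$ and $e_K=Au_K$. Since $A1=N^{-2}$,
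\begin{equation}\label{eq:eK}
e_K(x)=N^{-2}\sum_zP_z(T_K<\infty,X_{T_K}=x),\qquad\capa(K)=e_K(K)=\cE_K(1).
\end{equation}
For $D\subset K$ one has $e_K(D)\le\capa(D)$. Also $\capa(\{x\})=1/g_N$, and $\capa(B(z,sN))\le C/\log(1/s)$ for $1/N\le s\le1/2$.

\begin{lemma}\label{L:beur}
Let $K$ be connected with diameter at least $\rho\in[1,N]$, and let $z$ be within distance $d\ge1$ of $K$. The walk from $z$ is killed or leaves $B(z,\rho/4)$ before $T_K$ with probability at most $C\sqrt{d/\rho}$. In particular, $e_K\le CN^{-1/2}$ if $K$ has diameter at least $N/2$.
\end{lemma}

\begin{proof}
Without killing, this is the discrete Beurling estimate \cite{Ke,LL04}. Apply it at all dyadic radii $s\in[d,\rho]$. The expected time until the walk hits $K$ or leaves the ball is then at most $C\sum_ss^2\sqrt{d/s}\le C\rho^2\sqrt{d/\rho}$. The probability of being killed earlier is at most $N^{-2}$ times this. For the last claim, use $e_K(x)=N^{-2}+\frac14\sum_{y\sim x}(1-u_K(y))$ for $x\in K$.
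\end{proof}

We use two standard interior estimates (see \cite[Chapter~6]{LL}). For $4\le\rho\le N$ and $y\sim x$,
\begin{align}
|f(y)-f(x)|&\le C\rho^{-1}\max_{B(x,\rho)}|f|+C\rho\max_{B(x,\rho)}|Af|,\label{eq:grad}\\
f(x)^2&\le C\rho^{-2}\sum_{B(x,\rho)}f^2\qquad\text{if $Af=0$ on $B(x,\rho)$}.\label{eq:mean}
\end{align}
The second holds because $f^2$ is subharmonic. For finite $U$, the fields $\eta=H_{U^c}\varphi$ and $\psi=\varphi-\eta$ are independent. The covariance of $\psi$ is $G_U$, the inverse of $A$ restricted to $U$. The Cameron--Martin space of $\eta$ consists of the functions with $Af=0$ on $U$, normed by $\cE^{1/2}$. Applying \eqref{eq:mean} to such functions and to their increments gives, if $B(x,2\rho)\subset U$ and $y\sim x$,
\begin{equation}\label{eq:var}
\Var(\eta_x)\le CN^2/\rho^2,\qquad\Var(\eta_x-\eta_y)\le C/\rho^2 .
\end{equation}

We turn to the continuum. Let $\cD(u)=\int_{\R^2}(\frac14|\nabla u|^2+N^{-2}u^2)$. Its Green kernel is $k(r)=\frac2\pi K_0(2r/N)$, and we write $I(\mu)=\iint k(|x-y|)\,\mu(dx)\mu(dy)$. For compact $\Sigma$,
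\[
\Capa(\Sigma)=\inf\{\cD(u):u\text{ continuous, }u\ge1\text{ on }\Sigma\}=\sup_\mu\{2\mu(\Sigma)-I(\mu)\},
\]
with $\mu$ ranging over finite measures on $\Sigma$. Let $\kappa(s)$ be the capacity of a segment of length $sN$. It is non-decreasing in $s$ and does not depend on $N$. Moreover
\begin{equation}\label{eq:kappa}
\kappa(1)=2\vartheta,\qquad\kappa(s)\ge2\vartheta s^2\quad(s\le1),\qquad\kappa(s)\ge cs\quad(s\ge1).
\end{equation}
The second statement follows by dilating test functions, the third by taking $\mu$ uniform.

Cut all unit squares along parallel diagonals, and let $\cI f$ be the linear interpolation of $f:\Z^2\to\R$ on the resulting triangles. Then
\begin{equation}\label{eq:interp}
\int|\nabla\cI f|^2=\sum_{\{x,y\}:x\sim y}(f(x)-f(y))^2,\qquad\int\cI f=\sum_xf(x),\qquad(\cI f)^2\le\cI(f^2),
\end{equation}
so $\cD(\cI f)\le\cE(f)$. Conversely, for continuous $u\in H^1(\R^2)$, Jensen's inequality gives
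\begin{equation}\label{eq:sample}
\int_{[0,1]^2}\cE\big(u(\cdot+\tau)\big)\,d\tau\le\cD(u).
\end{equation}

\begin{lemma}\label{L:proj}
Let $\Sigma$ be compact and connected, and let its projections on two orthogonal lines have lengths $sN$ and $s'N$. Then $\Capa(\Sigma)\ge\kappa(s)$. If $s\in[\frac12,2]$ and $s'\ge\delta$ for some $\delta\in(0,\frac12]$, then
\[
\Capa(\Sigma)\ge\kappa(s)+c\delta^4/\log(1/\delta).
\]
The same bounds hold for $\capa(K)$ when $K\subset\Z^2$ is finite and connected.
\end{lemma}

\begin{proof}
Use the two lines as coordinate axes. Lift the equilibrium measure of the first projection to a measure $\mu$ on $\Sigma$, by taking the lowest point of each fibre. Since $k$ decreases, $\mu$ has mass $\kappa(s)$ and potential at most $1$ everywhere. This gives the first bound.

For the second, we may suppose that the second projection contains $[0,\delta N]$ and, after a reflection, that half of the mass of $\mu$ lies at height at most $\delta N/2$. Let $\nu$ be a lift to $\Sigma$ of the uniform probability measure on the heights $[\frac34\delta N,\delta N]$. Then $I(\nu)\le C\log(1/\delta)$. For $r\le2N$ we have $k(r)-k((r^2+\delta^2N^2/16)^{1/2})\ge c\delta^2$. So the potential of $\mu$ is at most $1-c\delta^2$ on the support of $\nu$. Testing with $\mu+t\nu$ gives
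\[
\Capa(\Sigma)\ge\kappa(s)+ct\delta^2-Ct^2\log(1/\delta),
\]
and we optimise over $t$. Finally, $\cI u_K=1$ on the union of the edges with both endpoints in $K$, and $\cD(\cI u_K)\le\capa(K)$.
\end{proof}

\section{Sign patterns and near-critical estimate}\label{S:signs}

A \emph{pattern} is a pair $\pi=(K^+,K^-)$ of disjoint finite sets whose union $K$ is connected and has at least two points. Let
\[
\mathsf A_\pi=\{\varphi\ge0\text{ on }K^+,\ \varphi<0\text{ on }K^-\}.
\]
For bounded $F$, let $\P_F$ be the law of $\varphi+F$, and put
\[
p_F(\pi)=\P_F(\mathsf A_\pi),\qquad\alpha_F(x)=\E_F[\varphi_x\mid\mathsf A_\pi]\quad(x\in K).
\]
Thus $p_{-h}(\pi)$ is the probability of seeing $\pi$ at level $h$. If $F_t=(1-t)F_0+tF_1$, differentiating the density of $\varphi|_K$ gives $\frac d{dt}\log p_{F_t}(\pi)=\cE_K(F_1-F_0,\alpha_{F_t}-F_t)$. Hence
\begin{equation}\label{eq:diff}
\log\frac{p_{F_0}(\pi)}{p_{F_1}(\pi)}=\tfrac12\cE_K(F_1)-\tfrac12\cE_K(F_0)-\cE_K(F_1-F_0,\alpha),\qquad\alpha=\int_0^1\alpha_{F_t}\,dt .
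\end{equation}
Say that $\pi$ satisfies $(\mathrm H^\pm)$ if each vertex of $K^\pm$ is joined to $K^\mp$ by a path in $K$ with at most two edges.

\begin{lemma}[Entropic repulsion]\label{L:rep}
Let $b=N^2\|AF\|_\infty\max e_K$. Under $(\mathrm H^\pm)$, one has $\pm\alpha_F\le C(1+b)$ on $K^\pm$. If both $(\mathrm H^+)$ and $(\mathrm H^-)$ hold, then also $\pm\alpha_F\ge c/(1+b)$ on $K^\pm$.
\end{lemma}

\begin{proof}
Let $M_{xy}=\cE_K(1_x,1_y)$. Each $x\in K$ has a neighbour in $K$, so $M_{xx}\in[\frac14,2]$. For $y\ne x$ we have $M_{xy}=-\frac14\sum_{z\sim x}H_K1_y(z)$, and the row sums of $M$ are $e_K(x)\ge0$. So $q_{xy}=-M_{xy}/M_{xx}$, $y\ne x$, is substochastic, with $q_{xy}\ge\frac18$ for neighbours. By \eqref{eq:EK} and \eqref{eq:eK}, $|\cE_K(F,1_x)|\le b$.

Given $\mathsf A_\pi$ and the other values on $K$, the variable $\varphi_x$ is a Gaussian conditioned on its sign. Before conditioning, its variance lies in $[\frac12,4]$ and its mean $m_x$ satisfies $|m_x-\sum_yq_{xy}\varphi_y|\le4b$. For a Gaussian $Z$ with mean $m$ and such a variance,
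\begin{equation}\label{eq:trunc}
c/(1+|m|)\le\E[Z\mid Z\ge0]\le m_++2 .
\end{equation}
Put $\beta=4b+2$ and $\alpha^*=\max_{K^+}\alpha_F$. Since $\varphi<0$ on $K^-$, we get, for $x\in K^+$,
\[
\alpha_F(x)\le\sum_{y\in K^+}q_{xy}\alpha_F(y)+\beta .
\]
If $x$ has a neighbour in $K^-$, this is at most $\frac78\alpha^*+\beta$. Otherwise, under $(\mathrm H^+)$, $x$ has a neighbour of the previous kind, and the bound is at most $\frac{63}{64}\alpha^*+2\beta$. Hence $\alpha^*\le128\beta$. The case of $K^-$ is symmetric.

If both conditions hold, then $\E_F[|m_x|\mid\mathsf A_\pi]\le C(1+b)$. The last claim follows from \eqref{eq:trunc} and Jensen's inequality.
\end{proof}

The next lemma supplies the factor $g_N^{-1/2}$ in the upper bound. Its poor dependence on $N/\rho$ will not matter.

\begin{lemma}\label{L:near}
For $s\ge0$ and $1\le\rho\le N$,
\[
\P\big(0\leftrightarrow\partial B_\rho\text{ in }\{\varphi\ge-s\}\big)\le C(1+s)(N/\rho)^2g_N^{-1/2}.
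\]
\end{lemma}

\begin{proof}
We may assume that $g_N$ is large and $s\le\sqrt{g_N}$. The event that the cluster of $0$ in $\{\varphi\ge0\}\cap B_{\rho+1}$ equals a given set $D\ni0$ is $\mathsf A_\pi$, for $\pi=(D,\partial D\cap B_{\rho+1})$. These events partition $\{\varphi_0\ge0\}$, and each $\pi$ satisfies $(\mathrm H^-)$.

For constant $F$ with $|F|\le g_N$ we have $b\le1$, so $\alpha_F\ge-C_1$ on $K$. Take $s'=s+2C_1+2\le g_N$. Then \eqref{eq:diff} gives
\[
\log\frac{p_{-s'}(\pi)}{p_s(\pi)}\le-(s+s')\Big(\frac{s'-s}2-C_1\Big)\capa(K)\le-\capa(K).
\]
Summing over $D$,
\[
\sum_\pi p_s(\pi)\big(1-e^{-\capa(K)}\big)\le\P(-s\le\varphi_0<s')\le C(1+s)g_N^{-1/2}.
\]
If $D$ meets $\partial B_\rho$, then $\capa(K)\ge2\vartheta(\rho/N)^2$ by Lemma~\ref{L:proj} and \eqref{eq:kappa}.
\end{proof}

\section{Upper bounds}\label{S:upper}

\begin{theorem}\label{T:upper}
The upper bound in \eqref{eq:main} holds.
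\end{theorem}

We first define interfaces. Call a vertex \emph{open} if the field is non-negative there, and \emph{closed} otherwise. Mark the midpoint of each edge joining an open vertex to a closed one. A unit square carries zero, two or four marks. If it carries two, join them by a segment. If it carries four, draw the two segments that cut off the open corners. The segments form disjoint simple curves, the \emph{interfaces}, which we orient with the open vertices on the left. A finite open cluster is surrounded by a closed interface.

A \emph{slab} of width $L$ is a set $S=\{z\in\R^2:t<z\cdot\be<t+L\}$, with $\be$ a unit vector. A \emph{crossing} of $S$ is an oriented polygonal curve $\gamma$ with two properties:
\begin{itemize}
\item it is a piece of an interface in some configuration;
\item its two end marks lie outside $S$, on opposite sides, and its other marks lie in $S$.
\end{itemize}
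We attach a pattern to $\gamma$. The sets $K^+$ and $K^-$ contain the left and right endpoints of the edges whose midpoints lie on $\gamma$. In addition, when a segment of $\gamma$ cuts off a corner on its right, the opposite corner of that square belongs to $K^+$. Then $\gamma$ is a piece of an interface exactly on the event $\mathsf A_\gamma$, in which case we call it \emph{present}. We record its properties.
\begin{itemize}
\item The set $K=K_\gamma$ is connected, lies within distance $3$ of $S$, and its projection on $\be$ has length at least $L$.
\item Both $(\mathrm H^+)$ and $(\mathrm H^-)$ hold.
\item The curve $\gamma$ divides $S$ into two sides, and an edge in $S$ joining the two sides has both endpoints in $K$. At distance $3$ or more from the boundary of $S$, the vertices of $K^+$ lie on the left side and those of $K^-$ on the right.
\end{itemize}

The proof of Theorem~\ref{T:upper} rests on two propositions. Write $\cG(S,j)$ for the set of crossings of $S$ contained in the disc of radius $jN$ about $0$.

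\begin{proposition}[Counting]\label{P:count}
Let $\omega\in(0,1]$, $N\ge C(\omega)$ and $j\ge1$. For every slab $S$ of width at least $\omega N$,
\[
\sum_{\gamma\in\cG(S,j)}p_0(\gamma)\le C(\omega)j .
\]
\end{proposition}

For large $|h|$ and $N$, put
\begin{equation}\label{eq:r}
r=N\min(|h|,\sqrt N)^{-3/2},\qquad S_\be=\{z:2r<z\cdot\be<N-r\}.
\end{equation}

\begin{proposition}[Nearly optimal crossings]\label{P:odd}
For every $\Lambda\ge1$ there are $c,C$, depending on $\Lambda$, such that for $C\le|h|\le c\sqrt N$ and every unit vector $\be$,
\[
\sum_{\gamma\in\cG(S_\be,\Lambda):\ \capa(K_\gamma)\le2\vartheta+\Lambda/|h|}p_{-h}(\gamma)\le e^{-\vartheta h^2-c|h|}.
\]
\end{proposition}

\begin{proof}[Proof of Theorem~\ref{T:upper}]
For bounded $N$ the claim follows from $\theta_N(a)\le1$. For bounded $h$ it follows from Lemma~\ref{L:near}. So let $N$ and $|h|$ be large.

Let $\gamma$ cross a slab of width at least $N/2$. Apply \eqref{eq:diff} with $F_0=-h$ and $F_1=0$. By Lemmas~\ref{L:beur} and~\ref{L:rep}, $|\alpha|\le C(1+|h|N^{-1/2})$. Therefore
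\begin{equation}\label{eq:crude}
p_{-h}(\gamma)\le p_0(\gamma)e^{-\lambda\capa(K_\gamma)},\qquad\lambda=\tfrac12h^2-C_2\big(|h|+h^2N^{-1/2}\big)\ge\tfrac14h^2 .
\end{equation}

\idea{Reduction to crossings.}
Fix a set of at most $CN/r\le C|h|^{3/2}$ unit vectors which is $r/N$-dense in the circle, and a large constant $j_0$. On the event defining $\theta_N(a)$, some closed interface $\Gamma$ of $\varphi-h$ surrounds $0$ and a point of $\partial B_N$. There are two cases.
\begin{enumerate}
\item[(a)] If $\max_\Gamma|z|_\infty<j_0N$, then $\Gamma$ contains an element of $\cG(S_\be,2j_0)$ for one of the chosen vectors $\be$.
\item[(b)] If $\max_\Gamma|z|_\infty\in[jN,(j+1)N)$ with $j\ge j_0$, then $\Gamma$ contains an element of $\cG(S,2j+2)$ for one of the four slabs $S=\{N<\pm z_i<jN\}$.
\end{enumerate}
Let $\mathsf E$ be the event that one of the crossings listed in (a) or (b) is present for $\varphi-h$. It depends only on the field outside $B_r$.

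By \eqref{eq:crude}, Lemma~\ref{L:proj}, \eqref{eq:kappa} and Proposition~\ref{P:count}, case (b) contributes at most
\[
\sum_{j\ge j_0}Cje^{-h^2\kappa(j-1)/4}\le e^{-2\vartheta h^2}
\]
to $\P(\mathsf E)$, if $j_0$ is large enough. In case (a), $\capa(K_\gamma)\ge2\vartheta-Cr/N$.

Let $\Lambda=\max(2j_0,16C_2\vartheta+4)$, and let $c_0\le1$ be such that Proposition~\ref{P:odd} applies for large $|h|\le c_0\sqrt N$. If $|h|>c_0\sqrt N$, then $r/N\le CN^{-3/4}$. So \eqref{eq:crude} and Proposition~\ref{P:count} give $\P(\mathsf E)\le\exp\{-\vartheta h^2+Ch^2N^{-1/2}\}$. This suffices, because $|h|+\log g_N\le Ch^2N^{-1/2}$ in this range.

Now let $|h|\le c_0\sqrt N$. If $\capa(K_\gamma)>2\vartheta+\Lambda/|h|$, then $\lambda\capa(K_\gamma)\ge\vartheta h^2+|h|$. We sum such crossings using \eqref{eq:crude} and Proposition~\ref{P:count}, and the others using Proposition~\ref{P:odd}. This gives
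\begin{equation}\label{eq:PE}
\P(\mathsf E)\le e^{-\vartheta h^2-c|h|}.
\end{equation}

\idea{The critical cost.}
Write $\varphi=\psi+\eta$ with $\eta=H_{B_r^c}\varphi$, and let $\eta^*=\max_{B_{r/4}}|\eta|$. By \eqref{eq:mean}, $(\eta^*)^2\le Cr^{-2}\sum_{B_{r/2}}\eta^2$. Minkowski's inequality and \eqref{eq:var} then give $\|\eta^*\|_{L^p}\le C\sqrt p\,N/r$ for $p\ge2$.

Let $q(s)$ be the probability that $0\leftrightarrow\partial B_{r/8}$ in $\{\psi\ge-s\}$. The event $\{\eta^*\le2\E\eta^*\}$ is independent of $\psi$ and has probability at least $\frac12$. So Lemma~\ref{L:near} yields
\[
q(s)\le C(1+s+N/r)(N/r)^2g_N^{-1/2}.
\]
Condition on the field outside $B_r$ and apply H\"older's inequality with $p=h^2$:
\[
\theta_N(a)\le\E\big[q(|h|+\eta^*)1_{\mathsf E}\big]\le|h|^Cg_N^{-1/2}\,\P(\mathsf E)^{1-1/h^2}.
\]
Together with \eqref{eq:PE}, this proves the theorem.
\end{proof}

\section{Counting interfaces}\label{S:count}

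\begin{proof}[Proof of Proposition~\ref{P:count}]
The sum is an expected number of present crossings. Distinct present crossings of $S$ contain distinct crossings of any thinner slab inside $S$. So we may assume that $S$ has width $L=\omega N$. Use orthogonal coordinates $(z',z'')$ in which $S=\{|z'|<L/2\}$, and think of $z''$ as height. Let $d=\delta L$, with $\delta$ a small absolute constant. For a crossing $\gamma$, put
\[
y(\gamma)=\max\{z'':z\in\gamma,\ |z'|\le d\}.
\]
Let $\cG_i$ be the set of crossings with $y(\gamma)\in[id,(i+1)d)$. At most $C(\omega)j$ of these sets meet $\cG(S,j)$, so it is enough to bound $\sum_{\gamma\in\cG_i}p_0(\gamma)$.

Put $\epsilon(\gamma)=1$ if the open side of $\gamma$ is the upper one, and $\epsilon(\gamma)=-1$ otherwise. Present crossings are disjoint in $S$, hence ordered from bottom to top, and $y$ increases along this order. Those in $\cG_i$ are therefore consecutive.

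The region between two consecutive crossings contains finitely many other pieces of interface. Each is a loop or has both ends on the same boundary line of $S$. They do not separate the two crossings, which can thus be joined by a curve avoiding all interfaces. So the facing sides of the two crossings are both open or both closed, and their values of $\epsilon$ are opposite. We conclude that
\begin{equation}\label{eq:signed}
\Big|\sum_{\gamma\in\cG_i}\epsilon(\gamma)1_{\mathsf A_\gamma}\Big|\le1 .
\end{equation}

Let $B$ be the lattice ball of radius $d$ centred at $(z',z'')=(0,(i+3)d)$, and let $Y$ be the average of $\varphi$ over $B$. Since $A^{-1}\le N^2$ as an operator, $\Var(Y)\le N^2/|B|\le C(\omega)$.

Fix $\gamma\in\cG_i$. Every $z\in B$ lies above $\gamma$ and within distance $8d$ of $K_\gamma$. By Lemma~\ref{L:beur}, with probability at least $1-C\sqrt\delta$ the walk from $z$ hits $K_\gamma$ before leaving $B(z,L/4)$. It then does so on the upper side of $\gamma$. By Lemma~\ref{L:rep} with $F=0$, we have $\epsilon(\gamma)\alpha_0\ge c$ at such a vertex, and $|\alpha_0|\le C$ on all of $K_\gamma$. Now $\E[Y\mid\mathsf A_\gamma]$ is the average of $H_{K_\gamma}\alpha_0$ over $B$. So for $\delta$ small enough, $\epsilon(\gamma)\E[Y\mid\mathsf A_\gamma]\ge c/2$. By \eqref{eq:signed},
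\[
\frac c2\sum_{\gamma\in\cG_i}p_0(\gamma)\le\E\Big[Y\sum_{\gamma\in\cG_i}\epsilon(\gamma)1_{\mathsf A_\gamma}\Big]\le\E|Y|\le C(\omega).\qedhere
\]
\end{proof}

\section{Odd reflection and coarse-graining}\label{S:odd}

This section proves Proposition~\ref{P:odd}. Constants may depend on $\Lambda$. We use a small parameter $\ell\in(0,10^{-2})$, to be fixed at the end, and write $C_\ell$ for constants that also depend on $\ell$. We assume $C_\ell\le|h|\le\sqrt N/C_\ell$, so that $r/N=|h|^{-3/2}$.

Let $S=S_\be$, let $z'=z\cdot\be$, and let $z''$ be the orthogonal coordinate. Put $\delta_1=|h|^{-1/5}$. By Lemma~\ref{L:proj} and \eqref{eq:kappa}, for each crossing in the proposition, the projection of $K_\gamma$ on the $z''$-axis has length less than $\delta_1N/2$. So $K_\gamma$ lies in one of $C/\delta_1$ strips $\{|z''-y|\le\delta_1N\}$. We fix the strip and the orientation of $\gamma$, and let $\cG$ be the resulting family. After a shift of the coordinate $z''$, we may take $y=0$.

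\subsection{Construction of the tilt}
For $i=1,2$ let
\[
R_i=\{z\in\Z^2:i\ell N<z'<(1-i\ell)N,\ |z''|<(4-i)\ell N\}.
\]
Let $\chi(z)=\chi_1(z')\chi_2(z'')$, with smooth cut-offs $\chi_1,\chi_2:\R\to[0,1]$ as follows:
\begin{itemize}
\item $\chi_1$ vanishes outside $[\sqrt\ell N,(1-\sqrt\ell)N]$ and equals $1$ on $[2\sqrt\ell N,(1-2\sqrt\ell)N]$;
\item $\chi_2$ vanishes outside $[-\ell N,\ell N]$ and equals $1$ on $[-\ell N/2,\ell N/2]$;
\item $|\chi_1'|\le C/(\sqrt\ell N)$, and all derivatives of order $m\le2$ are at most $C_\ell N^{-m}$.
\end{itemize}
Then $A(\chi\phi)=\chi A\phi+Q\phi$, where $Q\phi(x)=-\frac14\sum_{y\sim x}(\chi(y)-\chi(x))\phi(y)$. The function $Q\phi$ vanishes at distance more than $1$ from the support of $\chi$, and
\begin{equation}\label{eq:Q}
|Q\phi(x)|\le C_\ell\Big(N^{-1}\max_{y\sim x}|\phi(y)-\phi(x)|+N^{-2}|\phi(x)|\Big),\qquad\|Q\phi\|_1\le C_\ell\,\cE(\phi)^{1/2}.
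\end{equation}
The second bound follows from the first by Cauchy--Schwarz.

Let $\gamma\in\cG$ and $K=K_\gamma$. On $S\cap\Z^2$, define $\sigma=\sgn(h)$ on the left of $\gamma$ and $\sigma=-\sgn(h)$ on its right. Set
\begin{equation}\label{eq:def}
v_0=\sigma(1-u_K),\qquad w=G_{R_1}(\sigma e_K),\qquad v=v_0+w,\qquad f_\gamma=\chi v .
\end{equation}
Here $w$ is extended by zero outside $R_1$, and $f_\gamma$ by zero outside $S$. The function $v_0$ vanishes at both ends of every edge across which $\sigma$ changes. Hence $Av_0=\sigma(N^{-2}-e_K)$ on $R_1$. Also $|w|\le A^{-1}e_K=u_K$. It follows that
\begin{equation}\label{eq:v}
Av=N^{-2}\sigma\ \text{ on }R_1,\qquad|v|\le1,\qquad v=w\ \text{ on }K\cap S,\qquad\cE(w)\le\capa(K).
\end{equation}
The key point is that the energy of $w$ is controlled, with constant one, by the excess capacity.

\begin{lemma}\label{L:energy}
$\cE(w)\le\capa(K)-2\vartheta+Cr/N$. In particular, $\cE(w)\le C/|h|$.
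\end{lemma}

\begin{proof}
Define
\[
J(\phi)=\tfrac14\sum_{\text{edges }\{x,y\}\text{ meeting }R_1}(\phi(x)-\phi(y))^2+N^{-2}\sum_{R_1}(\sigma-\phi)^2 .
\]
Then $J(v_0)$ is the contribution of the same edges and vertices to $\cE(u_K)=\capa(K)$. By \eqref{eq:v}, $v$ minimises $J$ among functions equal to $v_0$ outside $R_1$. Therefore $J(v_0)=J(v)+\cE(w)$.

Define $u=1-|\cI v|$ on the triangles contained in $S$, and $u=\cI u_K$ elsewhere. If $\sigma$ is not constant on a triangle in $S$, two of its corners lie in $K$. So $v_0$ has a constant weak sign on every triangle in $S$. The two formulas for $u$ thus agree on triangles in $S$ with no corner in $R_1$, and $u$ is continuous.

On a triangle with a corner in $R_1$ we have $|\nabla u|=|\nabla\cI v|$ almost everywhere. Writing $\osc$ for the oscillation of $v$ on the triangle, we also have
\[
u^2=1-2|\cI v|+(\cI v)^2\le1-2\cI|v|+2\osc+\cI(v^2)\le\cI\big((\sigma-v)^2\big)+2\osc .
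\]
There are at most $CN^2$ such triangles, and the squares of their oscillations sum to at most $C(\capa(K)+\cE(w))\le C$. So the oscillations sum to at most $CN$. By \eqref{eq:interp},
\[
\cD(u)\le\capa(K)-J(v_0)+J(v)+C/N=\capa(K)-\cE(w)+C/N .
\]

On the closed slab $\{2r+2\le z'\le N-r-2\}$, the function $\cI v$ is continuous and has opposite signs far above and far below $\gamma$. Its zero set separates these two regions, so it contains a continuum joining the two boundary lines. On this continuum $u=1$. Lemma~\ref{L:proj} and \eqref{eq:kappa} give $\cD(u)\ge2\vartheta-Cr/N$.
\end{proof}

\begin{lemma}\label{L:tilt}
For $\gamma\in\cG$ and $\phi:K\to\R$,
\begin{gather}
\|Af_\gamma\|_\infty\le C_\ell N^{-2},\qquad\cE_K(f_\gamma)\le(1+C\sqrt\ell)\,\cE(w),\label{eq:t1}\\
\Big|\cE_K(f_\gamma,\phi)-\sum_K\chi\sigma e_K\phi\Big|\le C_\ell|h|^{-1/2}\|\phi\|_\infty .\label{eq:t2}
\end{gather}
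\end{lemma}

\begin{proof}
By \eqref{eq:v} and \eqref{eq:grad}, the increments of $v$ are at most $C_\ell/N$ within distance $\ell N/2$ of $R_2$. The first bound follows from this and \eqref{eq:Q}.

On $K$ we have $f_\gamma=\chi w=\chi_1w$. Since $w$ is supported in a strip of width $6\ell N$, Poincar\'e's inequality gives $\|w\|_2\le C\ell N\cE(w)^{1/2}$. Hence
\[
\cE_K(f_\gamma)^{1/2}\le\cE(\chi_1w)^{1/2}\le\cE(w)^{1/2}+C\|\chi_1'\|_\infty\|w\|_2\le(1+C\sqrt\ell)\,\cE(w)^{1/2}.
\]
Finally, by \eqref{eq:EK},
\[
\cE_K(f_\gamma,\phi)=\langle A(\chi w),H_K\phi\rangle=\langle\chi\sigma e_K+Qw,H_K\phi\rangle .
\]
Now \eqref{eq:t2} follows from \eqref{eq:Q} and Lemma~\ref{L:energy}.
\end{proof}

\subsection{Coarse-graining}
The tilt $f_\gamma$ depends on $\gamma$, so the probabilities $p_{hf_\gamma}(\gamma)$ cannot be summed directly. The next lemma reduces matters to few tilts.

\begin{lemma}\label{L:cg}
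The family $\cG$ can be split into at most $\exp\{C_\ell|h|^{9/10}\log|h|\}$ classes such that, for $\gamma,\tilde\gamma$ in the same class,
\[
\cE(f_\gamma-f_{\tilde\gamma})\le C_\ell|h|^{-11/10},\qquad\|A(f_\gamma-f_{\tilde\gamma})\|_1\le C_\ell|h|^{-1/5}.
\]
\end{lemma}

\begin{proof}
Let $\delta=|h|^{-11/20}$. Fix a $\delta N$-dense subset of $\partial R_2$ with at most $C/\delta$ points, and a partition of $\Z^2$ into squares of side $\lceil\delta N\rceil$. Classify $\gamma$ by the following numbers, each rounded down to a multiple of $\delta$:
\begin{itemize}
\item the values of $v$ on the dense subset;
\item the averages of $\sigma1_{R_2}$ over the squares that meet $R_2\cap\{|z''|\le\delta_1N\}$.
\end{itemize}
There are at most $C\delta_1\delta^{-2}=C|h|^{9/10}$ numbers, each with at most $C/\delta$ rounded values. This gives the stated count.

Let $\gamma,\tilde\gamma$ lie in one class, and put $\zeta=(\sigma-\tilde\sigma)1_{R_2}$. Then $|\zeta|\le2$, $\zeta$ vanishes outside the strip $\{|z''|\le\delta_1N\}$, and its average on each square is at most $\delta$ in absolute value. On $R_2$ write $v-\tilde v=d_1+d_2$, where $d_2=N^{-2}G_{R_2}\zeta$ and $Ad_1=0$.

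By the Lipschitz bound on $v$ and $\tilde v$ from the previous proof, $|d_1|\le C_\ell\delta$ on $\partial R_2$. The same bound holds on $R_2$ by the maximum principle. Then \eqref{eq:grad} and \eqref{eq:Q} give $\cE(\chi d_1)\le C_\ell\delta^2$ and $\|Qd_1\|_1\le C_\ell\delta$.

For $d_2$, subtract its average on each square and use Poincar\'e's inequality there:
\[
\cE(d_2)=N^{-2}\langle\zeta,d_2\rangle\le CN^{-2}\big(\|\zeta\|_2\,\delta N\,\cE(d_2)^{1/2}+\delta\|d_2\|_1\big)\le C\delta\,\cE(d_2)^{1/2}.
\]
So $\cE(\chi d_2)\le C_\ell\delta^2$ and $\|Qd_2\|_1\le C_\ell\delta$. It remains to note that $f_\gamma-f_{\tilde\gamma}=\chi(d_1+d_2)$, that $A(f_\gamma-f_{\tilde\gamma})=N^{-2}\chi\zeta+Qd_1+Qd_2$, and that $N^{-2}\|\zeta\|_1\le C\delta_1$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{P:odd}]
Fix a class, choose one member $\tilde\gamma$, and put $f=f_{\tilde\gamma}$. For $\gamma$ in the class, \eqref{eq:diff} with $F_0=-h$ and $F_1=hf$ reads
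\begin{equation}\label{eq:key}
\log\frac{p_{-h}(\gamma)}{p_{hf}(\gamma)}=-\frac{h^2}2\big(\capa(K)-\cE_K(f)\big)-h\,\cE_K(1+f,\alpha).
\end{equation}
Lemmas~\ref{L:energy}, \ref{L:tilt} and~\ref{L:cg} give
\begin{equation}\label{eq:quad}
\capa(K)-\cE_K(f)\ge2\vartheta-C\sqrt\ell\,|h|^{-1}-C_\ell|h|^{-21/20}.
\end{equation}

We turn to the linear term. By \eqref{eq:t1} and Lemma~\ref{L:beur}, the parameter of Lemma~\ref{L:rep} satisfies $b\le C_\ell|h|N^{-1/2}\le1$ for all the intermediate shifts. Hence $c\le\pm\alpha\le C$ on $K^\pm$, with constants independent of $\ell$. By \eqref{eq:t2}, \eqref{eq:EK} and Lemma~\ref{L:cg},
\[
\sgn(h)\,\cE_K(1+f,\alpha)\ge\sum_Ke_K(1+\chi\sigma)\sgn(h)\,\alpha-C_\ell|h|^{-1/5}.
\]
We split the sum into three parts.
\begin{itemize}
\item Where $\chi=1$ and $\sigma=-1$, the summand vanishes.
\item The set $K\cap\{\chi<1\}$ is covered by two balls of radius $C\sqrt\ell N$. It contributes at least $-C/\log(1/\ell)$.
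\item Where $\chi=1$ and $\sigma=1$, the summand is at least $ce_K$.
\end{itemize}
The last set has $e_K$-mass at least $c$. Indeed, take $z$ with $\sigma(z)=1$, $|z'-N/2|\le N/10$ and $N/10\le|z''|\le N/5$. There are at least $cN^2$ such points. With probability at least $c$, the walk from $z$ crosses the strip $\{|z''|\le\delta_1N\}$ before it is killed or leaves $\{|z'-N/2|\le N/4\}$. Its first visit to $K$ is then at a vertex with $\chi=\sigma=1$, and the claim follows from \eqref{eq:eK}. Altogether,
\begin{equation}\label{eq:lin}
\sgn(h)\,\cE_K(1+f,\alpha)\ge c-C/\log(1/\ell)-C_\ell|h|^{-1/5}.
\end{equation}

Now fix $\ell$ small enough. For large $|h|$, \eqref{eq:key}, \eqref{eq:quad} and \eqref{eq:lin} yield
\[
p_{-h}(\gamma)\le e^{-\vartheta h^2-c|h|}\,p_{hf}(\gamma).
\]
The function $f$ vanishes within distance $3$ of the slab $S'=\{\frac14\sqrt\ell N<z'<\frac12\sqrt\ell N\}\subset S$. Distinct present crossings of $S$ contain distinct crossings of $S'$. So, by Proposition~\ref{P:count},
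\[
\sum_{\gamma\text{ in the class}}p_{hf}(\gamma)\le\sum_{\gamma'\in\cG(S',\Lambda)}p_{hf}(\gamma')=\sum_{\gamma'\in\cG(S',\Lambda)}p_0(\gamma')\le C_\ell .
\]
The total number of strips, orientations and classes is $e^{o(|h|)}$, and the proposition follows.
\end{proof}

\section{Lower bounds}\label{S:lower}

\begin{theorem}\label{T:lower}
The lower bound in \eqref{eq:main} holds.
\end{theorem}

For bounded $N$, prescribing the signs of $\varphi-h$ on a lattice segment and on its boundary gives $\theta_N(a)\ge ce^{-Ch^2}$, which suffices. So let $N$ be large. With a large constant $n_0$ and a small constant $c_0$, put
\begin{equation}\label{eq:n}
n=\min\big(\max(|h|,n_0),\,c_0\sqrt N\big),\qquad\text{so that}\quad n+h^2/n\le C\big(1+|h|+h^2/\sqrt N\big).
\end{equation}

\subsection{Two chains of balls}
Identify $\R^2$ with $\mathbb C$ and use elliptic coordinates $z=\frac N2(1+\cosh(t+i\phi))$, $t\ge0$. The conformal factor is $m(z)=|z(z-N)|^{1/2}$, so $|\nabla t|=1/m$. Let $\Gamma_1=\{t=0\}$ be the segment $[0,N]$, and let $\Gamma_2$ be the ellipse $\{t=4/n\}$. Put
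\[
\rho(z)=\frac\varepsilon n\Big(m(z)+\frac Nn\Big).
\]
If $\varepsilon$ is a small enough constant, then for $z\in\Gamma_1\cup\Gamma_2$ and $|y-z|\le21\rho(z)$,
\begin{equation}\label{eq:slow}
|\rho(y)/\rho(z)-1|\le\tfrac1{20},\qquad|t(y)-t(z)|\le1/n .
\end{equation}
The first bound holds because $|m(y)-m(z)|\le C\sqrt{N|y-z|}\le C\sqrt\varepsilon\,(m(z)+N/n)$. For the second, integrate $1/m$ from $z$ to $y$. The result is at most $C\varepsilon/n$ if $m(z)\ge N/n$, and at most $C\sqrt{|y-z|/N}\le C\sqrt\varepsilon/n$ otherwise. By taking $c_0$ small, we make $\rho\ge\varepsilon N/n^2$ larger than any given constant.

Since $\int_{\Gamma_i}|dz|/\rho\le2\pi n/\varepsilon$, we can choose a sequence $Z_i$ of at most $Cn$ points along $\Gamma_i$, with consecutive points $z,\tilde z$ at arc length at most $\rho(z)/10$. The sequence $Z_1$ runs from $0$ to $N$, and $Z_2$ is cyclic. Let
\[
V_i=\bigcup_{z\in Z_i}B(z,6\rho(z)),\qquad U_i=\bigcup_{z\in Z_i}B(z,20\rho(z)),\qquad U=U_1\cup U_2 .
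\]
By \eqref{eq:slow}, $t\le1/n$ within distance $3$ of $U_1$, and $3/n\le t\le5/n$ within distance $3$ of $U_2$. Write $\varphi=\psi+\eta$ with $\eta=H_{U^c}\varphi$. The fields $\psi|_{U_1}$, $\psi|_{U_2}$ and $\eta$ are independent.

\begin{lemma}\label{L:local}
With probability at least $e^{-Cn}g_N^{-1/2}$, the set $V_1\cap\{\psi\ge-1\}$ contains a path from $0$ to $\partial B_N$, and $V_2\cap\{\psi\le0\}$ contains a circuit around $0$.
\end{lemma}

\begin{lemma}\label{L:harm}
With probability at least $\exp\{-\vartheta h^2-C(n+|h|+h^2/n)\}$, one has $\eta\ge h+1$ on $V_1$ and $\eta\le h-1$ on $V_2$.
\end{lemma}

\begin{proof}[Proof of Theorem~\ref{T:lower}]
The events in the two lemmas are independent. When both occur, the cluster of $0$ in $\{\varphi\ge h\}$ meets $\partial B_N$ and is surrounded by a circuit on which $\varphi<h$. Now use \eqref{eq:n}.
\end{proof}

\subsection{The local field}
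\begin{proof}[Proof of Lemma~\ref{L:local}]
For $z\in Z_1\cup Z_2$ and $\rho=\rho(z)$, call a connected subset of $B(z,6\rho)$ a \emph{link} at $z$ if it meets $B(z,\rho)$ and $B(z,5\rho)^c$, and contains a circuit in $B(z,3\rho)\setminus B(z,2\rho)$ around $B(z,2\rho)$.

By \cite[Theorem~1]{Lu}, $\psi$ can be coupled with the loop soup of intensity $\frac12$ of the walk killed outside $U$, so that its sign is constant along each loop. The loops of duration at most $\rho^2$ whose range is a link at $z$ have measure at least $c$. This follows from the convergence to the Brownian loop measure \cite{LT}, since killing costs only a constant factor when $\rho\le N$; compare \cite[Lemma~2.3]{RZ}. By symmetry, each of $\{\psi\ge0\}$ and $\{\psi\le0\}$ contains a link at $z$ with probability at least $c$.

Next let $\rho=\rho(0)$. We claim that
\begin{equation}\label{eq:start}
\P\big(0\leftrightarrow\partial B_{4\rho}\text{ in }\{\psi\ge-1\}\big)\ge cg_N^{-1/2}.
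\end{equation}
Let $F(x)=P_x(T_{U\setminus B_{5\rho}}<T_{U^c})$. Then $F\le1$, $F(0)\ge c$, and $F=G_U\mu$ for some $\mu\ge0$ supported outside $B_{5\rho}$. The law of $\psi+F$ has density $\exp\{\langle\mu,\psi\rangle-\frac12\Var\langle\mu,\psi\rangle\}$ with respect to that of $\psi$.

Suppose that the cluster of $0$ in $\{\psi\ge0\}$ is a given set $D\subset B_{4\rho}$, and condition on $\psi|_{D\cup\partial D}$. The conditional mean of $\langle\mu,\psi\rangle$ is non-positive, because a walk from the support of $\mu$ meets $\partial D$ before $D$. The conditional mean of the density is therefore at most $1$. Summing over $D$, the cluster of $0$ in $\{\psi+F\ge0\}$ is non-empty and contained in $B_{4\rho}$ with probability at most $\P(\psi_0\ge0)=\frac12$. It is non-empty with probability at least $\frac12+cg_N^{-1/2}$. As $F\le1$, this proves \eqref{eq:start}.

The field $\psi$ has non-negative covariances, so it is positively associated \cite{Pi}. With probability at least $e^{-Cn}g_N^{-1/2}$, the event in \eqref{eq:start} occurs and $\{\psi\ge0\}$ contains links at all points of $Z_1$. Independently, with probability at least $e^{-Cn}$, the set $\{\psi\le0\}$ contains links at all points of $Z_2$. By \eqref{eq:slow}, links at consecutive points intersect. The path in \eqref{eq:start} meets the link at $0$, and the link at $N$ leaves $B_N$. The links along $Z_2$ contain a closed path homotopic to $\Gamma_2$ in $\mathbb C\setminus\{0\}$. This gives the required path and circuit.
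\end{proof}

\subsection{The harmonic part}
\begin{proof}[Proof of Lemma~\ref{L:harm}]
We first show that
\begin{equation}\label{eq:small}
\P\big(|\eta|\le1\text{ on }V_1\cup V_2\big)\ge e^{-Cn},
\end{equation}
using Talagrand's chaining argument for small balls \cite{Ta}. Add a point $*$ with $\eta_*=0$, and let $d(x,y)=\Var(\eta_x-\eta_y)^{1/2}$. By \eqref{eq:var}, $d(x,y)\le C|x-y|/\rho(z)$ on each ball $B(z,6\rho(z))$. Each $Z_i$ has a point where $\rho\ge cN/n$, near which $d(\cdot,*)\le Cn$ by \eqref{eq:var}.

Hence $V_1\cup V_2\cup\{*\}$ has $d$-diameter at most $Cn$. For each $k\in\Z$ up to the scale of the diameter, it has a $2^k$-net $\mathcal N_k$ with at most $Cn(2^{-k}+4^{-k})$ points. At the top scale we take the net $\{*\}$. Join each point of $\mathcal N_k$ to a nearest point of $\mathcal N_{k+1}$, and require the corresponding increment of $\eta$ to be at most $2^{-|k|/2}/6$ in absolute value. These requirements force $|\eta|\le1$. By \v{S}id\'ak's inequality \cite{Si}, their joint probability is at least the product of their probabilities. The negative logarithm of the product is at most
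\[
Cn\sum_{k\ge0}(1+k)2^{-k}+Cn\sum_{k<0}4^{|k|}\exp\{-c2^{|k|}\}\le Cn .
\]
This proves \eqref{eq:small}.

We now construct a shift. Let $u$ be the continuum equilibrium potential of $[0,N]$, so that $\cD(u)=2\vartheta$. In the coordinates $(t,\phi)$, its Laplacian is $4m^2N^{-2}u$, which is bounded on $\{0<t<1\}$. The maximum principle gives $1-u\le t+Ct(1-t)\le Ct$ there. So $\bar u=\min(1,u/(1-C/n))$ equals $1$ on $\{t\le5/n\}$, and $\cD(\bar u)\le2\vartheta+C/n$.

Let $\chi$ equal $1$ on $\{t\le1/n\}$, vanish on $\{t\ge2/n\}$, and be affine in $t$ in between. By conformal invariance, $\int|\nabla\chi|^2=2\pi n$. For a large constant $C_3$, put
\[
\beta=4+C_3|h|/n^2,\qquad f=(h-\beta)\bar u+2\beta\chi .
\]
The gradients of $\bar u$ and $\chi$ have disjoint supports. Hence
\[
\cD(f)\le2\vartheta h^2+C\big(h^2/n+\beta|h|+\beta^2n\big)\le2\vartheta h^2+C\big(n+|h|+h^2/n\big).
\]
By \eqref{eq:sample}, some translate $f(\cdot+\tau)$ with $\tau\in[0,1]^2$ has lattice energy at most $\cD(f)$. It equals $h+\beta$ on $\partial U_1$ and $h-\beta$ on $\partial U_2$. Let $\bar f=H_{U^c}f(\cdot+\tau)$, so that $\cE(\bar f)\le\cD(f)$.

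The set $U$ lies in a strip of width $CN/n$, so the walk is killed before leaving it with probability at most $C/n^2$. Thus $\bar f$ differs from $h+\beta$ on $U_1$, and from $h-\beta$ on $U_2$, by at most $C(|h|+\beta)/n^2$. This is at most $\beta/2$ if $C_3$ and $n_0$ are large. So $\bar f\ge h+2$ on $V_1$ and $\bar f\le h-2$ on $V_2$.

Finally, the event in \eqref{eq:small} is symmetric under $\eta\mapsto-\eta$. The Cameron--Martin formula and Jensen's inequality give
\[
\P\big(|\eta-\bar f|\le1\text{ on }V_1\cup V_2\big)\ge e^{-\cE(\bar f)/2}\,\P\big(|\eta|\le1\text{ on }V_1\cup V_2\big),
\]
which completes the proof.
\end{proof}

\end{document}
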